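# A short proof of the survival asymptotics for near-critical branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Berestycki and Schweinsberg found the asymptotics, as $\varepsilon\to0$, of the survival probability of branching Brownian motion with drift $-\sqrt{2-\varepsilon}$ and absorption at the origin. Their proof rests on the convergence of the particle system to Neveu's continuous-state branching process. We deduce both of their theorems from a Wronskian identity, using only calculus and the Arzelà–Ascoli theorem. The argument also determines the translate of the limiting Fisher–KPP wave and the constant in the sharp asymptotics.

## 1. Introduction

Start one particle at $x>0$. Particles move as independent Brownian motions with drift $-\mu$, split in two at rate one, and are killed at $0$. Let $Q_\mu(x)$ be the probability that the process survives forever. Throughout,
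$$
0<\varepsilon\le 1,\qquad \mu=\sqrt{2-\varepsilon}\in[1,\sqrt2),\qquad L=\pi/\sqrt\varepsilon .
$$

**Theorem.** *As $\varepsilon\to0$, the following hold.*

**(a)** *For every $z\in\mathbb R$ we have $Q_\mu(L+z)\to\theta(z)$, where $\theta:\mathbb R\to(0,1)$ satisfies $\theta(-\infty)=0$, $\theta(+\infty)=1$ and*
$$
\tfrac12\theta''=\sqrt2\,\theta'-\theta(1-\theta). \tag{1}
$$

**(b)** *There is a constant $C\in(0,\infty)$ such that, whenever $x=x(\varepsilon)>0$ and $L-x\to\infty$,*
$$
Q_\mu(x)\sim C L\,e^{-\mu(L-x)}\sin\frac{\pi x}{L}.
$$

**(c)** *Among its translates, $\theta$ is characterized by*
$$
\int_{\mathbb R} z\,e^{-\sqrt2 z}\,\theta(z)^2\,dz=0, \tag{2}
$$
*and the constant in* (b) *is*
$$
C=\frac2\pi\int_{\mathbb R}e^{-\sqrt2 z}\,\theta(z)^2\,dz. \tag{3}
$$

### Previous work

Kesten [11] showed that survival has positive probability exactly when $\mu<\sqrt2$. Harris, Harris and Kyprianou [9] showed that $Q_\mu$ solves the travelling-wave equation on the half-line. Derrida and Simon [7, 13] predicted (a) and (b) from that equation by a nonrigorous matching of asymptotic expansions.

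Parts (a) and (b) are Theorems 1 and 3 of J. Berestycki, N. Berestycki and Schweinsberg [3]. Their proof uses the convergence to Neveu's continuous-state branching process established in [4], together with several estimates from that paper. It also needs Neveu's limit theorem for the number of absorbed particles, an embedded Galton–Watson process, and further first and second moment calculations. The translate of $\theta$ and the value of $C$ are left undetermined.

A second probabilistic proof, by spine decomposition, is due to Aïdékon and Harris [1]; it is announced in [3] as joint work with Pemantle. I know that manuscript only through the descriptions in [3] and [10]. Harris, Hesse and Kyprianou [10] compute the analogous constant for a strip, and note that no such explicit expression had been found on the half-line.

Rigorous analytic arguments are known for two related questions: the speed of fronts with a cut-off [8], and the logarithm of the survival probability of a killed branching random walk [2].

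### What is new

The contribution is the proof of (a) and (b) in Section 3, which gives (c) at no extra cost. It uses no result of [1, 3, 4], no moment estimate or change of measure for the particle system, and no matching of expansions. Neither the existence of the critical wave nor its tail asymptotics is assumed.

The main difficulty is to locate the front of $Q_\mu$ to within $o(1)$, although it lies at a diverging distance from the boundary. We do this with one exact identity, (6) below. On the interval $(0,L)$ its sign gives a tail bound. At $L$ it gives $Q_\mu(L)\le 550\,Q_\mu(L)^2$, and hence a uniform lower bound. At infinity it gives the centring condition (2).

Working with the differential equation, and comparing with an exponentially weighted sine, are ideas from [6, 7, 13]. The authors of [3] suggested that the analytic route could probably be made rigorous. The use of a Wronskian goes back to Sturm. Exponentially weighted integrals of the nonlinear term are used in [5] to locate time-dependent Fisher–KPP fronts.

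## 2. Two classical facts

We use two standard facts, each about a single fixed value of the drift. The appendix proves both, so the paper is self-contained.

**Fact A** ([9, 11]). *Set $Q_\mu(0)=0$. Then $Q=Q_\mu$ is nondecreasing, belongs to $C^2[0,\infty)$, satisfies $0<Q\le1$ on $(0,\infty)$, and solves*
$$
Q''=2\mu Q'-2Q(1-Q). \tag{4}
$$

Call a nondecreasing, nonconstant solution $\theta:\mathbb R\to[0,1]$ of (1) a *wave*.

**Fact B** ([12]). *Every wave takes its values in $(0,1)$ and has limits $0$ at $-\infty$ and $1$ at $+\infty$. Any two waves are translates of each other.*

## 3. Proof of the theorem

Put $\omega=\sqrt\varepsilon=\pi/L\in(0,1]$. For $z\ge -L$ define
$$
q(z)=Q_\mu(L+z),\qquad u(z)=e^{-\mu z}q(z),\qquad f(z)=2e^{-\mu z}q(z)^2,\qquad s(z)=-\frac{\sin\omega z}{\omega}.
$$
All four functions depend on $\varepsilon$. The function $s$ vanishes at $-L$ and $0$ and is positive between them. Also $|s(z)|\le|z|$, and $s(z)\to-z$ as $\varepsilon\to0$.

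Since $q'\ge0$, equation (4) gives $q''\ge-\frac12$. By Taylor's formula, $1\ge q(z+2)-q(z)\ge 2q'(z)-1$. Using (4) once more, we obtain
$$
0\le q\le1,\qquad 0\le q'\le1,\qquad |q''|\le3. \tag{5}
$$
In particular, $u$ and $u'$ tend to $0$ at $+\infty$.

Because $\mu^2+\omega^2=2$, equation (4) is equivalent to $u''+\omega^2u=f$. We also have $s''+\omega^2s=0$, so $(u's-us')'=sf$. As $u(-L)=s(-L)=0$,
$$
\boxed{\;u'(z)s(z)-u(z)s'(z)=\int_{-L}^{z}s(y)f(y)\,dy\qquad(z\ge -L).\;} \tag{6}
$$

### Step 1. The identity on $(-L,0)$: a tail bound

Let $R=u/s$ on $(-L,0)$. There the left side of (6) equals $s^2R'$ and the right side is nonnegative. So $R$ is nondecreasing, and for $-L<z\le-1$,
$$
R(z)\le R(-1)=\frac{\omega}{\sin\omega}\,e^{\mu}q(-1)\le\frac{e^{\sqrt2}}{\sin 1}\,q(0)\le5q(0). \tag{7}
$$
Thus $q(z)=e^{\mu z}s(z)R(z)\le5q(0)|z|e^{\mu z}$ for these $z$. For $-1\le z\le0$ we have $q(z)\le q(0)\le5q(0)e^{\mu z}$. Together,
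$$
q(z)\le5q(0)(1+|z|)e^{\mu z}\qquad(-L\le z\le0). \tag{8}
$$

Set $g(z)=50(1+|z|)^2e^{-|z|}$, which does not depend on $\varepsilon$. From (8), $\mu\ge1$ and $q\le1$, we get
$$
f\le q(0)^2g\quad\text{on }[-L,0],\qquad\qquad f\le g\quad\text{on }[-L,\infty). \tag{9}
$$

### Step 2. The identity at $0$: a lower bound

Since $s(0)=0$ and $s'(0)=-1$, the left side of (6) at $z=0$ equals $q(0)$. By (9),
$$
q(0)=\int_{-L}^0s(y)f(y)\,dy\le q(0)^2\int_0^\infty t\,g(t)\,dt=550\,q(0)^2 .
$$
As $q(0)>0$, it follows that
$$
q(0)\ge 1/550. \tag{10}
$$

### Step 3. The identity at $+\infty$: proof of (a) and (2)

Take any sequence $\varepsilon\to0$. By (5) and the Arzelà–Ascoli theorem, $q$ and $q'$ converge locally uniformly on $\mathbb R$ along a subsequence. By (4), so does $q''$. The limit $\theta$ of $q$ is therefore a nondecreasing solution of (1) with values in $[0,1]$. It is nonconstant, because $\theta(-\infty)=0$ by (8) and $\theta(0)>0$ by (10). So $\theta$ is a wave.

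For fixed $\varepsilon$, the functions $s$ and $s'$ are bounded. Letting $z\to+\infty$ in (6) therefore gives
$$
\int_{-L}^\infty s(y)f(y)\,dy=0 .
$$
By (9), the integrand is dominated by the integrable function $|y|g(y)$. Along the subsequence it converges pointwise to $-2ye^{-\sqrt2y}\theta(y)^2$. By dominated convergence, $\theta$ satisfies (2). The bound (9) also shows that the positive integral in (3) is finite.

No other wave satisfies (2). Indeed, by Fact B any other wave is $\theta(\cdot+h)$ with $h\ne0$. Substituting $y=z+h$ and using (2), we find
$$
\int_{\mathbb R}z\,e^{-\sqrt2z}\theta(z+h)^2\,dz=-h\,e^{\sqrt2h}\int_{\mathbb R}e^{-\sqrt2y}\theta(y)^2\,dy\ne0 .
$$
Hence all subsequential limits coincide, and $q\to\theta$ as $\varepsilon\to0$. Fact B gives the range and the boundary values of $\theta$. This proves (a) and the characterization (2).

### Step 4. Proof of (b) and (3)

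Define $C$ by (3). By the definition of $R$,
$$
Q_\mu(x)=\frac{R(x-L)}{\pi}\,L\,e^{-\mu(L-x)}\sin\frac{\pi x}{L}\qquad(0<x<L). \tag{11}
$$
We must show that $R(x-L)\to\pi C$. We first compute $R$ at the left endpoint, and then show that it varies little.

Since $u(-L)=s(-L)=0$ and $s'(-L)=1$, the function $R$ extends continuously to $-L$ with $R(-L)=u'(-L)$. Integrate
$$
(u'\cos\omega z+\omega u\sin\omega z)'=f\cos\omega z
$$
over $[-L,\infty)$. By (9), part (a) and dominated convergence,
$$
R(-L)=u'(-L)=\int_{-L}^\infty f(z)\cos\omega z\,dz\;\longrightarrow\;2\int_{\mathbb R}e^{-\sqrt2z}\theta(z)^2\,dz=\pi C. \tag{12}
$$

Now let $-L<y\le z\le-1$. Since $(\sin t)/t$ decreases on $(0,\pi)$, we have $s(y)/|y|\le s(z)/|z|\le s(z)$. Also $R(y)\le5$ by (7). Hence
$$
f(y)=2e^{\mu y}R(y)^2s(y)^2\le50\,y^2e^{-|y|}\,s(z)^2 .
$$
Insert this and $s(y)\le|y|$ into (6), and divide by $s(z)^2$. This gives
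$$
0\le R'(z)\le50\int_{|z|}^\infty t^3e^{-t}\,dt\le Ke^{-|z|/2}
$$
for an absolute constant $K$. Integrating from $-L$ to $x-L$, we obtain
$$
0\le R(x-L)-R(-L)\le2Ke^{-(L-x)/2}\qquad(0<x\le L-1). \tag{13}
$$
If $L-x\to\infty$, then (12) and (13) give $R(x-L)\to\pi C$. By (11), this proves (b) with the constant (3). $\qquad\blacksquare$

**Remark.** Part (c) can also be read from the tail of the wave. Let $v=e^{-\sqrt2z}\theta$ and $F=2e^{-\sqrt2z}\theta^2$. Then $v''=F\le g$, and $v,v'$ vanish at $+\infty$. By (2) and (3),
$$
v(z)=\int_z^\infty(y-z)F(y)\,dy=-\pi Cz+\int_{-\infty}^z(z-y)F(y)\,dy .
$$
Hence $\theta(z)=\big(\pi C|z|+o(1)\big)e^{\sqrt2z}$ as $z\to-\infty$. So $\theta$ is the translate whose expansion $(A|z|+B+o(1))e^{\sqrt2z}$ has $B=0$, and then $C=A/\pi$.

## Appendix. Proofs of the classical facts

The arguments here are standard.

**Proof of Fact A.** Translating the whole particle system shows that $Q$ is nondecreasing.

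Let $X$ be a Brownian motion with drift $-\mu$, let $\tau$ be its hitting time of $0$, and put $\kappa=\sqrt{2+\mu^2}>\mu$. For bounded measurable $h$, the resolvent of the killed motion is
$$
Gh(x):=\mathbb E_x\int_0^\tau e^{-t}h(X_t)\,dt=\frac1\kappa\int_0^\infty e^{\mu(x-y)}\big(e^{-\kappa|x-y|}-e^{-\kappa(x+y)}\big)h(y)\,dy .
$$
This function is continuous on $[0,\infty)$ and vanishes at $0$. If $h$ is also continuous, splitting the integral at $y=x$ and differentiating shows that $Gh\in C^2[0,\infty)$ and
$$
\tfrac12(Gh)''-\mu(Gh)'-Gh=-h .
$$

Let $P_n(x)$ be the probability that some particle of generation $n$ is born. Let $\phi(v)=2v-v^2$, which is increasing on $[0,1]$. Then $P_0=1$, and conditioning on the first split gives $P_{n+1}=G[\phi(P_n)]$. Lifetimes are finite and the process does not explode. So, almost surely, it survives exactly when every generation is nonempty. Therefore $P_n\downarrow Q$ and $Q=G[\phi(Q)]$. This equation shows first that $Q$ is continuous with $Q(0)=0$, and then that $Q$ is $C^2$ and solves (4).

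For positivity, fix $M>L$ and put $\lambda=\frac12(\varepsilon-\pi^2/M^2)\in(0,1)$. Let $w(x)=\delta e^{\mu x}\sin(\pi x/M)$, with $\delta>0$ so small that $w\le\lambda$ on $[0,M]$. Then $\frac12w''-\mu w'-w=-(2-\lambda)w$. Let $\sigma\le\tau$ be the exit time of $X$ from $(0,M)$. For $0<x<M$, Dynkin's formula gives
$$
w(x)=\mathbb E_x\int_0^\sigma e^{-t}(2-\lambda)w(X_t)\,dt\le\mathbb E_x\int_0^\sigma e^{-t}\phi(w(X_t))\,dt .
$$
By induction, $P_n\ge w$ on $(0,M)$ for every $n$. Hence $Q\ge w>0$ on $(0,M)$, and $M$ can be taken arbitrarily large. $\qquad\blacksquare$

**Proof of Fact B.** Let $\theta$ be a wave. If $\theta'(z)=0$, then $z$ minimizes $\theta'$, so $\theta''(z)=0$, and (1) forces $\theta(z)\in\{0,1\}$. Uniqueness for the initial value problem would then make $\theta$ constant. Hence $\theta'>0$ everywhere, and $0<\theta<1$.

By (1), $\theta''\ge-\frac12$. So $1\ge\theta(z+h)\ge\theta(z)+h\theta'(z)-h^2/4$ for $h\ge0$. Taking $h=2\theta'(z)$ gives $(\theta')^2\le1-\theta$. Consequently
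$$
2\int_a^b\theta(1-\theta)\,dz=\big[2\sqrt2\,\theta-\theta'\big]_a^b
$$
is bounded uniformly in $a<b$. This forces $\theta(-\infty)=0$ and $\theta(+\infty)=1$.

The function $p=\theta'\circ\theta^{-1}$ is positive on $(0,1)$, tends to $0$ at $1$, and satisfies $p'(v)=2\sqrt2-2v(1-v)/p(v)$. If $p_1$ and $p_2$ come from two waves, then
$$
\frac{d}{dv}(p_1-p_2)^2=\frac{4v(1-v)}{p_1p_2}\,(p_1-p_2)^2\ge0 .
$$
Thus $(p_1-p_2)^2$ is nondecreasing and tends to $0$ at $1$, so it vanishes identically. The inverses of the two waves then have the same derivative $1/p_1$, so the waves are translates of each other. $\qquad\blacksquare$
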